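\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\WW}{\mathcal W}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mass}{mass}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[The data of elliptic $K3$ surfaces]{Classification of the data of elliptic $K3$ surfaces\\ and numbers of elliptic fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

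\begin{abstract}
We determine, with finitely many exceptions, all triples of root type, Mordell--Weil group and transcendental lattice of complex elliptic $K3$ surfaces, for every Picard number and every Mordell--Weil rank (Theorem~1.1). We also give a mass formula that decides every triple (Theorem~4.2). As an application, we find the order of growth of the number of elliptic fibrations of a given type on a $K3$ surface (Theorem~4.3).
\end{abstract}
\maketitle

\section{Introduction}
In this paper an \emph{elliptic $K3$ surface} is a complex $K3$ surface $X$ with an elliptic fibration $f:X\to\P^1$ and a section $O$. Shimada and Zhang~\cite{SZ} listed the invariants of the extremal ones, that is, of those with Picard number $20$ and finite Mordell--Weil group. Our aim is to remove both hypotheses. As an application, we count the elliptic fibrations of a given type on a given $K3$ surface.

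\medskip
Let $\Sigma_f$ be the formal sum of the $ADE$-types of the reducible fibers of $f$, let $MW_f$ be the Mordell--Weil group, and let $T_X$ be the transcendental lattice. As in~\cite{SZ}, the triple $(\Sigma_f,MW_f,T_X)$ is called the \emph{data} of $f$. We write $L(\Sigma)$ for the negative definite root lattice of type $\Sigma$, and $(D_L,q_L)$ for the discriminant form of an even lattice $L$. The \emph{length} of a finite abelian group is its minimal number of generators.

Consider a triple $(\Sigma,MW,T)$, where $\Sigma$ is a root type, $MW=\Z^m\oplus G$ with $G$ finite abelian, and $T$ is an even lattice. Put $r:=\rank L(\Sigma)$ and $d:=|D_T|$. We call the triple \emph{admissible} if the following hold.
\begin{itemize}
\item[$(A1)$] The signature of $T$ is $(2,18-r-m)$.
\item[$(A2)$] There are an even overlattice $M$ of $L(\Sigma)$ and an isotropic subgroup $H$ of $D_M\oplus D_T$ such that
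\begin{itemize}
\item[$(a)$] $M/L(\Sigma)\cong G$, and every root of $M$ lies in $L(\Sigma)$,
\item[$(b)$] $H\cap D_M=H\cap D_T=0$, and
\item[$(c)$] the form $q_H:=-(q_M\oplus q_T)|_{H^\perp/H}$ is the discriminant form of a negative definite even lattice of rank $m$.
\end{itemize}
\end{itemize}
Condition $(c)$ is local. It asks for $\length(H^\perp/H)\le m$, and for at most one quadratic residue condition at each prime where equality holds (Lemma~\ref{lem:exist}).

\begin{theorem}\label{thm:main}
The data of an elliptic $K3$ surface are admissible. Conversely, all but finitely many admissible triples are the data of an elliptic $K3$ surface. More precisely, an admissible triple occurs in each of the following cases.
\begin{itemize}
\item[(i)] $m=0$.
\item[(ii)] $m=1$, and $T$ is not the transcendental lattice of an elliptic $K3$ surface with finite Mordell--Weil group.
\item[(iii)] $m=2$, $d\ge 10^{40}$ and $\Q(\sqrt{-d\,|D_M|})\ne k_0$. Here $k_0$ is a single imaginary quadratic field, independent of the triple.
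\item[(iv)] $m\ge 3$ and $d\ge 10^{24}$.
\item[(v)] One can choose $M$ and $H$ with $\length(H^\perp/H)\le m-5$ and $d\ge 3\cdot10^5\,|D_M|$.
\end{itemize}
A triple that occurs does so on every $K3$ surface $X$ with $T_X\cong T$.
\end{theorem}

For $\rank T=2$, case (i) is the criterion from which Table~2 of~\cite{SZ} was computed, and case (ii) excludes only the lattices of that table. The infinitely many data with $m>0$ are our subject. Exceptions exist for every $m$ from $1$ to $18$, and we do not list them. A complete list would contain the determination of Euler's idoneal numbers (Proposition~\ref{prop:exc}). Instead, Theorem~\ref{thm:formula} gives a necessary and sufficient condition, valid for all triples, in terms of a finite sum of Euler products. The constants in Theorem~\ref{thm:main} are not claimed to be sharp.

\medskip
The semi-stable extremal case goes back to Miranda and Persson~\cite{MP} and to Artal Bartolo, Tokunaga and Zhang~\cite{ATZ}. After~\cite{SZ}, Shimada listed the $3693$ pairs $(\Sigma,G)$ of all elliptic $K3$ surfaces~\cite{Sh1}. He later found the connected components of their moduli and the transcendental lattice of a general member of each~\cite{Sh2}. This settles $m=0$, but it does not say which $T$ occur when $m>0$. Cox~\cite{Cox} showed that every rank $m\le18$ occurs. The fibrations on a surface with prescribed $T$ have been classified one lattice $T$ at a time, beginning with Oguiso~\cite{Og} and Nishiyama~\cite{Nish}. Festi and Veniani~\cite{FV} explain how to count them.

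The difficulty for $m>0$ is that a lattice built from $(A2)$ may have more roots than $L(\Sigma)$. We remove them by averaging over a genus, an idea due to Conway and Thompson (see~\cite[Chapter~II]{MH}). That a genus of rank at least $3$ and large determinant contains lattices of large minimum also follows from the equidistribution theorem of~\cite{EMMV}. Our direct estimate gives explicit constants and includes rank $2$. The inclusion--exclusion in Section~4 adapts King's method for unimodular lattices~\cite{King}. Idoneal numbers appear in a related problem on $K3$ surfaces in~\cite{BSV}.

\section{Preliminaries}
\subsection{Discriminant forms and genera}
For a lattice $L$ we put $L_p:=L\otimes\Z_p$. We use the following results of Nikulin.

\begin{lemma}[Nikulin~\cite{Nik}, \S\S1.4, 1.6, 1.9, 1.13]\label{lem:Nik}
Let $L$ and $K$ be even lattices.
\begin{enumerate}
\item The even overlattices of $L$ correspond bijectively to the isotropic subgroups $H$ of $D_L$. The overlattice given by $H$ has discriminant form $q_L|_{H^\perp/H}$.
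\item The even unimodular overlattices of $L\oplus K$ in which $L$ and $K$ are primitive correspond bijectively to the isomorphisms $q_K\cong-q_L$.
\item The lattices $L$ and $K$ lie in the same genus if and only if they have the same signature and isomorphic discriminant forms.
\item If $L$ is indefinite and $\rank L\ge\length(D_L)+2$, then $L$ is unique in its genus.
\item For every prime $p$, the map $O(L_p)\to O(q_{L_p})$ is surjective. \qed
\end{enumerate}
\end{lemma}

\begin{lemma}[Nikulin~\cite{Nik}, Theorem 1.10.1]\label{lem:exist}
Let $(D,q)$ be a non-degenerate finite quadratic form of signature $-m$ modulo $8$, with $p$-parts $(D_p,q_p)$. Let $K(q_p)$ be a $\Z_p$-lattice of rank $\length(D_p)$ with discriminant form $q_p$. Then $q$ is the discriminant form of a negative definite even lattice of rank $m$ if and only if the following hold.
\begin{enumerate}
\item $\length(D)\le m$.
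\item If $p$ is odd and $\length(D_p)=m$, then $(-1)^m|D|\in\det K(q_p)\cdot\Z_p^{\times2}$.
\item If $\length(D_2)=m$ and $q_2$ has no orthogonal summand of order $2$, then $|D|\in\pm\det K(q_2)\cdot\Z_2^{\times2}$. \qed
\end{enumerate}
\end{lemma}

By $(A1)$, the form $q_H$ has signature $16-m$ modulo $8$. Hence Lemma~\ref{lem:exist} decides condition $(c)$.

\subsection{Frames of elliptic $K3$ surfaces}
The classes of $O$ and of a fiber span a hyperbolic plane $U$ in the N\'eron--Severi lattice $NS_X$. Its orthogonal complement $W_f$ is the \emph{frame} of $f$. For an even lattice $T$ of signature $(2,18-n)$ with $n\ge 0$, let $\WW(T)$ be the set of isomorphism classes of negative definite even lattices $W$ of rank $n$ with $q_W\cong-q_T$. This set is empty or a genus.

\begin{lemma}\label{lem:frame}
{\rm(1)} We have $W_f\in\WW(T_X)$. The roots of $W_f$ generate $L(\Sigma_f)$, and $MW_f\cong W_f/L(\Sigma_f)$.

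{\rm(2)} Let $W\in\WW(T)$. Then there is a $K3$ surface $X$ with $T_X\cong T$, and every such $X$ has an elliptic fibration with a section whose frame is $W$.
\end{lemma}
\begin{proof}
Part (1) follows from Lemma~\ref{lem:Nik}(2) and~\cite[Lemma 6.1]{Nish}.

For (2), glue $U\oplus W$ and $T$ to an even unimodular lattice of signature $(3,19)$. Choose a period in $T\otimes\mathbb C$ that is orthogonal to no non-zero vector of $T$. The surjectivity of the period map gives $X$. For any $X$ with $T_X\cong T$, the lattice $NS_X$ lies in the genus of $U\oplus W$. So $NS_X\cong U\oplus W$ by Lemma~\ref{lem:Nik}(4). By~\cite[Lemma 2.1]{Kondo}, this splitting yields a fibration with frame $W$.
\end{proof}

\subsection{Admissible triples}
\begin{proposition}\label{prop:adm}
Let $M$ be a negative definite even lattice of rank $r$, and let $T$ satisfy $(A1)$. Then $M$ embeds primitively in some $W\in\WW(T)$ if and only if some isotropic subgroup $H$ satisfies $(b)$ and $(c)$. For a given such $H$, the embedding can be chosen so that the complement of $M$ in $W$ has discriminant form $q_H$.
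\end{proposition}
\begin{proof}
Both conditions say that some even unimodular lattice $\Lambda$ of signature $(2,18)$ contains $M$ and $T$ as mutually orthogonal primitive sublattices. For the first, apply Lemma~\ref{lem:Nik}(2) to $T$ and $W=T^\perp$. For the second, let $J$ be the primitive closure of $M\oplus T$ in $\Lambda$, and put $H=J/(M\oplus T)$. Condition $(b)$ means that $M$ and $T$ are primitive in $J$. By Lemma~\ref{lem:Nik}(1) and (2), condition $(c)$ means that $J$ has a primitive embedding in such a $\Lambda$. Finally, $J^\perp$ is the complement of $M$ in $W$.
\end{proof}

\subsection{Siegel's formulas}
Let $P$ be a positive definite lattice of rank $m\ge2$, with a $\Q$-valued form. Put $\mass(P):=\sum 1/|O(P')|$, where $P'$ runs through the classes in the genus of $P$. For a rational number $t>0$, put
$$
R(t):=\frac1{\mass(P)}\sum_{P'}\frac{\#\{x\in P'\;;\;x^2=t\}}{|O(P')|}.
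$$
Normalize the Haar measure by $\vol(P_p)=1$, and put
$$
\alpha_p(t):=\lim_{\nu\to\infty}p^\nu\vol\{x\in P_p\;;\;x^2\in t+p^\nu\Z_p\}.
$$
Let $\omega_m:=\pi^{m/2}/\Gamma(m/2)$ for $m\ge3$, and $\omega_2:=\pi/2$. Products over primes are taken in increasing order.

\begin{lemma}[Siegel~\cite{Si1}]\label{lem:Siegel}
{\rm(1)} We have $R(t)=\omega_m\,t^{m/2-1}(\det P)^{-1/2}\prod_p\alpha_p(t)$.

{\rm(2)} If $P$ has an integral Gram matrix $B$, then
$$
\mass(P)=2(\det B)^{(m+1)/2}\prod_{j=1}^m\frac{\Gamma(j/2)}{\pi^{j/2}}\prod_p\frac{2}{\beta_p},
$$
where $\beta_p:=\lim_{\nu}p^{-\nu m(m-1)/2}\,\#\{Y\bmod p^\nu\;;\;{}^tYBY\equiv B\bmod p^\nu\}$. \qed
\end{lemma}
Formula (1) is usually stated for integral forms. Both sides are unchanged when the form and $t$ are multiplied by the same positive rational number.

\begin{lemma}[Tatuzawa~\cite{Ta}]\label{lem:Ta}
Let $0<\varepsilon<1/2$. With at most one exception, every real primitive Dirichlet character $\chi$ of conductor $N\ge\max(e^{1/\varepsilon},e^{11.2})$ satisfies $L(1,\chi)>0.655\,\varepsilon N^{-\varepsilon}$. \qed
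\end{lemma}

\section{Removing the extra roots}
In the next proposition the signs of the lattices are reversed, so that a root has norm $2$.

\begin{proposition}\label{prop:key}
Let $W$ be a positive definite even lattice of rank at most $20$ and determinant $d$. Let $M\subset W$ be a primitive sublattice that is spanned over $\Q$ by roots. Let $K$ be its orthogonal complement, and put $m:=\rank K$. Suppose that one of the following holds.
\begin{itemize}
\item[$(K1)$] $m\ge3$ and $d\ge10^{24}$.
\item[$(K2)$] $m=2$ and $d^{1/3}L(1,\chi)\ge10^8$, where $\chi$ is the character of $\Q(\sqrt{-d\det M})$.
\item[$(K3)$] $\length(D_K)\le m-5$ and $d\ge3\cdot10^5\det M$.
\end{itemize}
Then some lattice $W'$ in the genus of $W$ contains $M$ as a primitive sublattice and has no roots outside $M$.
\end{proposition}

\begin{proof}
Put $r:=\rank M$. Let $P$ be the orthogonal projection of $W$ to $V:=K\otimes\Q$, so that $\det P=d/\det M$. Let $M_0$ be the sublattice generated by the roots of $M$. Then $\det M$ divides $\det M_0$, and $\det M_0\le2^r$ by Hadamard's inequality. Let $\NN$ be the set of rational numbers $t\in(0,2]$ that are units at all primes $p\ge23$. We put
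$$
S:=\sum_{t\in\NN}R(t),
$$
where $R$ refers to the genus of $P$. Only finitely many terms are non-zero.

\begin{step}
\emph{It suffices to prove $S<2$.}
Non-zero vectors come in pairs $\pm x$. So if $S<2$, some $P'$ in the genus of $P$ has no vector with norm in $\NN$. By the Hasse--Minkowski theorem we may assume $P'\subset V$. Then $P'_p=g_pP_p$ with $g_p\in O(V\otimes\Q_p)$, and we can take $g_p=1$ for almost all $p$.

Extend $g_p$ by the identity on $M\otimes\Q_p$. Let $W'\subset W\otimes\Q$ be the lattice with $W'_p=g_pW_p$ for all $p$. It lies in the genus of $W$, it meets $M\otimes\Q$ in $M$, and its projection to $V$ is $P'$.

Suppose that $v\in W'$ is a root outside $M$, and let $t\in(0,2]$ be the norm of its projection. Then $M_0+\Z v$ is a root lattice of rank at most $19$, with determinant $t\det M_0$. An irreducible root lattice of rank at most $19$ has determinant at most $20$. Hence neither $\det M_0$ nor $t\det M_0$ has a prime factor $p\ge23$. So $t\in\NN$, a contradiction.
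\end{step}

\begin{step}
\emph{The primes $p\le19$.}
The group $\Z_p^{\times2}$ has volume $1/c_p$ in $\Z_p$, where $c_2=8$ and $c_p=2p/(p-1)$ for odd $p$. Put
$$
E_p(t):=\{x\in P_p\;;\;x^2\in t\,\Z_p^{\times2}\}.
$$
For large $\nu$, the set $t\,\Z_p^{\times2}$ is a disjoint union of $p^\nu|t|_p/c_p$ balls $tu^2+p^\nu\Z_p$ with $u\in\Z_p^\times$. Their preimages in $P_p$ have equal volumes, because $x\mapsto ux$ preserves volume. Therefore
$$
\alpha_p(t)=c_p\,|t|_p^{-1}\vol E_p(t).
$$
We have $\prod_{p\le19}c_p<3000$, and $\prod_{p\le19}|t|_p^{-1}=t$ for $t\in\NN$.

Distinct elements of $\NN$ have distinct valuations at some $p\le19$. So the sets $\prod_{p\le19}E_p(t)$ with $t\in\NN$ are disjoint, and their volumes sum to at most $1$. Moreover $t^{m/2}(\det P)^{-1/2}\le2^{(m+r)/2}d^{-1/2}\le 2^{10}d^{-1/2}$. Lemma~\ref{lem:Siegel}(1) now gives
\begin{equation}\label{eq:S}
S\le3.1\cdot10^6\,\omega_m\,d^{-1/2}\sup_{t\in\NN}\prod_{p\ge23}\alpha_p(t).
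\end{equation}
\end{step}

\begin{step}
\emph{The primes $p\ge23$.}
Let $t\in\NN$ and $p\ge23$. Then $M_p$ is unimodular, so $P_p=K_p$ is integral. Let $k$ be the rank of the form on $P_p/pP_p$. Then $p^{m-k}$ divides $d$. Since $t$ is a unit, all solutions of $x^2\equiv t\bmod p$ are non-singular. Hensel's lemma and the count of points on a quadric over $\F_p$ give
\begin{equation}\label{eq:alpha}
\alpha_p(t)=\begin{cases}0&\text{if $k=0$,}\\
1\pm p^{-(k-1)/2}&\text{if $k$ is odd,}\\
1\pm p^{-k/2}&\text{if $k>0$ is even.}\end{cases}
\end{equation}
If $p\nmid d$, then $k=m$. In this case
$$
\alpha_p(t)=1-\Bigl(\frac{-\det P}{p}\Bigr)\frac1p\quad(m=2),\qquad
\alpha_p(t)=1+\Bigl(\frac{-t\det P}{p}\Bigr)\frac1p\quad(m=3).
$$
\end{step}

\begin{step}
\emph{The case $(K1)$.}
Let $p\ge23$ divide $d$. If $k\ge2$, then $\alpha_p(t)\le1+1/p\le p^{1/9}$. If $k\le1$, then $p^2$ divides $d$, and $\alpha_p(t)\le2\le p^{2/9}$ because $2^9<23^2$. So these primes contribute at most $d^{1/9}$ to the product in~\eqref{eq:S}.

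If $m\ge4$, the other primes contribute at most $\prod_{p\ge23}(1+p^{-2})<1.05$, and $\omega_m<17$.

If $m=3$, put $N:=8\cdot3\cdot5\cdot7\cdot11\cdot13\cdot17\cdot19\cdot d<4\cdot10^7d$. The character of the imaginary field $\Q(\sqrt{-t\det P})$ induces a non-principal character $\psi$ modulo $N$. The other primes contribute
$$
\prod_{p\nmid N}\Bigl(1+\frac{\psi(p)}p\Bigr)\le L(1,\psi)\le\log N+2\le\log d+20,
$$
and $\omega_3=2\pi$.

In both cases $S\le2\cdot10^7(\log d+20)\,d^{-7/18}$. This bound decreases with $d$, and is less than $1$ at $d=10^{24}$.
\end{step}

\begin{step}
\emph{The case $(K2)$.}
By~\eqref{eq:alpha} we have $\alpha_p(t)\le2$ for $p\ge23$. Hence
$$
\prod_{p\ge23}\alpha_p(t)\le\frac1{L(1,\chi)}\prod_{p\le19}\frac p{p-1}\prod_{p\ge23,\ p\mid d}\frac{2p}{p-1}.
$$
The first product on the right is less than $6$. We have $2p/(p-1)\le p^{1/6}$ for $p\ge71$, and
$$
\prod_{23\le p\le67}\frac{2p^{5/6}}{p-1}<3.
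$$
So the second product is at most $3d^{1/6}$. By~\eqref{eq:S}, we get $S\le9\cdot10^7d^{-1/3}/L(1,\chi)<1$.
\end{step}

\begin{step}
\emph{The case $(K3)$.}
For every prime $p$, the lattice $K_p$ has a unimodular orthogonal summand $I$ of rank $k\ge5$. As $K\subset P\subset K^\vee$, it is also an orthogonal summand of $P_p$. By Fourier inversion, the density of the values of $x^2/2$ on $I$ at $s\in\Z_p$ is
$$
\sum_{j\ge0}\ \sum_{a\in(\Z/p^j)^\times}\int_I\exp\bigl(2\pi i\,a(x^2/2-s)/p^j\bigr)\,dx .
$$
Each integral is a Gauss sum of absolute value $p^{-jk/2}$. So the density is at most $\sigma_p:=\sum_j\varphi(p^j)p^{-5j/2}$, where $\varphi$ is Euler's function. Integrating over the complement of $I$ in $P_p$, we get
$$
\alpha_p(t)\le|2|_p^{-1}\sigma_p\vol E'_p(t),\qquad E'_p(t):=\{x\in P_p\;;\;x^2\in t+2\Z_p\}.
$$
We have $\prod_p\sigma_p=\zeta(3/2)/\zeta(5/2)<2$. Distinct elements of $\NN$ are distinct modulo $2\Z$, so the sets $\prod_pE'_p(t)$ are disjoint. Therefore
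$$
S<4\,\omega_m2^{m/2-1}(\det P)^{-1/2}=2\,\frac{(2\pi)^{m/2}}{\Gamma(m/2)}\,(\det P)^{-1/2}.
$$
The quotient $(2\pi)^{m/2}/\Gamma(m/2)$ is largest at $m=14$, where it is less than $540$. Since $540^2<3\cdot10^5\le\det P$, we obtain $S<2$.
\end{step}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $f$, let $M$ be the primitive closure of $L(\Sigma_f)$ in $W_f$. Lemma~\ref{lem:frame}(1) and Proposition~\ref{prop:adm} show that the data of $f$ are admissible. The last assertion of the theorem follows from Lemma~\ref{lem:frame}(2).

Now take an admissible triple. By Proposition~\ref{prop:adm}, the lattice $M$ is primitive of corank $m$ in some $W\in\WW(T)$. Suppose that $W$ can be chosen without roots outside $M$. Then its roots generate $L(\Sigma)$, and $W/L(\Sigma)\cong\Z^m\oplus G$. So the triple occurs by Lemma~\ref{lem:frame}.

In case (i), we have $W=M$. In case (ii), a root outside $M$ would make $W$ the frame of a fibration with finite Mordell--Weil group. Cases (iv) and (v) follow from $(K1)$ and $(K3)$.

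Let $m=2$. Take for $k_0$ the field of the exceptional character of Lemma~\ref{lem:Ta} with $\varepsilon=1/12$, if this character exists and is odd. Otherwise take any imaginary quadratic field. The character $\chi$ of $(K2)$ has conductor $N\le4d\,|D_M|\le2^{18}d$. Suppose that its field is not $k_0$.
\begin{itemize}
\item If $N\ge e^{12}$, then $L(1,\chi)>d^{-1/12}/60$ by Lemma~\ref{lem:Ta}.
\item If $N<e^{12}$, then $L(1,\chi)\ge\pi/(3\sqrt N)>e^{-6}$ by the class number formula.
\end{itemize}
In either case $(K2)$ holds for $d\ge10^{40}$, which proves (iii). If the field is $k_0$, then $L(1,\chi)$ is a fixed positive number, so $(K2)$ still holds for all large $d$.

Finally, the lattices excluded in (ii) have $d\le2^{18}$, because their frame is an overlattice of a root lattice. Thus $d$ is bounded on the set of exceptions. There are finitely many lattices of bounded rank and determinant, and finitely many possible $\Sigma$, $M$ and $m$.
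\end{proof}

\begin{corollary}\label{cor:sub}
Let $f:X\to\P^1$ be an elliptic $K3$ surface with Picard number $\rho$ and $|\det NS_X|\ge10^{24}$. Let $\Sigma$ be obtained by deleting vertices from the Dynkin graph of $\Sigma_f$, and suppose $\rank L(\Sigma)\le\rho-5$. Then the same surface $X$ has an elliptic fibration $f'$ with a section such that $\Sigma_{f'}=\Sigma$.
\end{corollary}
\begin{proof}
The sublattice $L(\Sigma)$ is primitive in $L(\Sigma_f)$. So its primitive closure $M$ in $W_f$ has no new roots. Apply $(K1)$ and Lemma~\ref{lem:frame}(2).
\end{proof}

For example, if $\rho\ge5$, such a surface has a fibration of the maximal Mordell--Weil rank $\rho-2$. If $\rho=20$, then $L(2E_8)\oplus T_X(-1)$ is a frame, and all ranks from $3$ to $18$ occur on $X$.

\begin{corollary}
Let $M$ be an even overlattice of $L(\Sigma)$ without new roots. Put $r:=\rank M$ and $G:=M/L(\Sigma)$. Let $T$ be a positive definite even lattice of rank $2$ and determinant $d$. Then $(\Sigma,\Z^{18-r}\oplus G,T)$ is the data of an elliptic $K3$ surface if either
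\begin{enumerate}
\item $r+\length(D_M)\le15$ and $d\ge10^{24}$, or
\item $r+\length(D_M)\le11$ and $d\ge3\cdot10^5|D_M|$.
\end{enumerate}
\end{corollary}
\begin{proof}
Take $H=0$ and $m=18-r$. The length of $D_M\oplus D_T$ is at most $m-1$ in case (1), and at most $m-5$ in case (2). So the triple is admissible by Lemma~\ref{lem:exist}, and Theorem~\ref{thm:main}(iv) or (v) applies.
\end{proof}

\begin{remark}
For larger $\Sigma$, the residue conditions matter. Let $T$ be positive definite of rank $2$ with $17\nmid d$. For the triple $(A_{16},\Z^2,T)$, condition $(b)$ forces $H=0$. By Lemma~\ref{lem:exist}, the triple is admissible if and only if $17$ is a square modulo every odd prime that divides all entries of a Gram matrix of $T$.
\end{remark}

The exceptions in Theorem~\ref{thm:main} cannot be dropped. Recall that a positive integer $n$ is \emph{idoneal} if the form $x^2+ny^2$ is alone in its genus.

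\begin{proposition}\label{prop:exc}
{\rm(1)} For each $m$ with $1\le m\le18$, some admissible triple with $\rank MW=m$ and $\rank T=2$ does not occur.

{\rm(2)} For every $n\ge1$, the triple $(2E_8,\Z^2,\langle2\rangle\oplus\langle2n\rangle)$ is admissible. It occurs if and only if $n$ is not idoneal.
\end{proposition}
\begin{proof}
Let $T$ be positive definite of rank $2$. The members of $\WW(T)$ that contain $L(2E_8)$ are the lattices $L(2E_8)\oplus K(-1)$ with $K$ in the genus of $T$.

(1) Let $T$ be the lattice of determinant $3$, so that $L(A_2+2E_8)\in\WW(T)$. Deleting $m$ vertices from $A_2+2E_8$ gives an admissible triple $(\Sigma,\Z^m,T)$, by Proposition~\ref{prop:adm}. Every fibration on this surface has Mordell--Weil rank at most $1$ by~\cite{Nish}, which settles $m\ge2$. For $m=1$, take $\Sigma=A_1+2E_8$ and note that $T$ is alone in its genus.

(2) The triple is admissible by Proposition~\ref{prop:adm}. It occurs if and only if some $K$ in the genus of $T$ has no vector of norm $2$. For every $K$ in this genus, $K(1/2)$ is integral of determinant $n$. If $K(1/2)$ represents $1$, then it splits as $\langle1\rangle\oplus\langle n\rangle$, and $K\cong T$. So the triple occurs if and only if the genus has a second class.
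\end{proof}

Euler's largest idoneal number $1848$ gives an exception with $d=7392$. The field $k_0$ in Theorem~\ref{thm:main}(iii) plays the same role as the one possible further field in Weinberger's theorem on idoneal numbers~\cite{We}.

\section{Numbers of elliptic fibrations}
Let $W$ be a negative definite even lattice. A \emph{flat} of $W$ is a primitive sublattice that is spanned over $\Q$ by roots; we allow the zero lattice. The flats form a finite poset, whose largest element we denote by $M_W$. Let $\mu$ be its M\"obius function. For a frame $W=W_f$, the lattice $M_W$ determines $\Sigma_f$ and the torsion of $MW_f$.

Let $\MM$ be the finite set of isomorphism classes of even overlattices of negative definite root lattices of rank at most $18$. For $M,M'\in\MM$, we define the integer
$$
e(M,M'):=\sum_F\mu(F,M'),
$$
where $F$ runs through the flats of $M'$ that are isomorphic to $M$. Then $e(M,M)=1$, and $e(M,M')=0$ for every other $M'$ with $\rank M'\le\rank M$.

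For a finite quadratic form $q$, put
$$
w(m,q):=\sum_K\frac{|O(q)|}{|O(K)|},
$$
where $K$ runs through the classes of negative definite even lattices of rank $m$ with $q_K\cong q$. Lemma~\ref{lem:exist} tells when this sum is non-empty. In that case $w(0,q)=1$ and $w(1,q)=|O(q)|/2$.

For $m\ge2$, the factor $|O(q)|$ simplifies the mass formula considerably. (Compare the volumes of stable orthogonal groups in~\cite{GHS}.) Let $K$ be as above, and consider the quadratic form $Q(x)=x^2/2$ on $K/pK$. Its radical consists of the vectors $x$ that are orthogonal to $K/pK$ and satisfy $Q(x)=0$. Let $k$ be the dimension of the quotient by the radical. If $k>0$ is even, let $\eta=1$ if this quotient is split, and $\eta=-1$ otherwise. Put
$$
\lambda_p:=\begin{cases}2&\text{if $k=0$,}\\
\prod_{i=1}^j(1-p^{-2i})^{-1}&\text{if $k=2j+1$,}\\
(1-\eta p^{-j})^{-1}\prod_{i=1}^{j-1}(1-p^{-2i})^{-1}&\text{if $k=2j>0$.}\end{cases}
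$$

\begin{lemma}\label{lem:mass}
Let $K$ be a negative definite even lattice of rank $m\ge1$, and put $\Delta:=|D_K|$. If $m\ge2$, then
$$
w(m,q_K)=\Delta^{(m-1)/2}\prod_{j=2}^m\frac{\Gamma(j/2)}{2\pi^{j/2}}\prod_p\lambda_p .
$$
For every fixed $m\ge1$, we have $w(m,q_K)=\Delta^{(m-1)/2+o(1)}$ as $\Delta\to\infty$.
\end{lemma}
\begin{proof}
Reverse the sign of $K$, and let $B$ be a Gram matrix. The number $\beta_p$ of Lemma~\ref{lem:Siegel}(2) is the volume of $O(K_p)$, for the invariant measure that it carries as a fiber of $Y\mapsto{}^tYBY$. The kernel of $O(K_p)\to O(q_{K_p})$ consists of the isometries $Y=1+ZB$ with $Z$ integral. By Lemma~\ref{lem:Nik}(5), its index is $|O(q_{K_p})|$. For such $Y$ we have
$$
{}^tYBY-B=B\,\Phi(Z)\,B,\qquad\Phi(Z):=Z+{}^tZ+{}^tZBZ .
$$
The map $Z\mapsto ZB$ multiplies volumes by $|\Delta|_p^m$. The map $C\mapsto BCB$ on symmetric matrices multiplies them by $|\Delta|_p^{m+1}$.

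The values of $\Phi$ lie in the module $\mathcal E$ of symmetric matrices with diagonal in $2\Z_p$, which has index $|2|_p^{-m}$. Let $n_p$ be the number of $Z$ modulo $p$ with $\Phi(Z)\in p\mathcal E$. For such $Z$, the matrix $A:=1+BZ$ is invertible over $\Z_p$, because $(1+B\,{}^tZ)A=1+B\Phi(Z)$. So the differential $Z'\mapsto{}^tZ'A+{}^tAZ'$ of $\Phi$ maps onto $\mathcal E$. Hensel's lemma gives
\begin{equation}\label{eq:beta}
\beta_p=|O(q_{K_p})|\;|\Delta|_p^{-1}\,|2|_p^{-m}\,n_p\,p^{-m(m-1)/2}.
\end{equation}

We now compute $n_p$. Put $V:=K/pK$. Then $n_p$ is the number of linear maps $Z:V^*\to V$ with $\xi(Z\xi)+Q(Z\xi)=0$ for all $\xi\in V^*$. Write $V=V_1\oplus V_0$, where $V_0$ is the radical of $Q$, and let $Z_{ij}:V_j^*\to V_i$ be the blocks of $Z$. The condition says that $Z_{11}$ solves the same problem for $V_1$, that $Z_{10}$ is arbitrary, that $Z_{01}$ is determined, and that $Z_{00}$ is determined up to an alternating matrix. So $n_pp^{-m(m-1)/2}=n'p^{-k(k-1)/2}$, where $n'$ is the number of solutions for $V_1$.

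If the bilinear form on $V_1$ is non-degenerate, then $Z\mapsto1+Z$ shows that $n'=|O(V_1)|$. Otherwise $p=2$, $k$ is odd, and $V_1=z^\perp$ in a non-degenerate quadratic space of dimension $k+1$, with $Q(z)=1$. Then $Z\mapsto1+Z$ identifies the solutions with the stabilizer of $z$, which has order $2\,|Sp_{k-1}(\F_2)|$. The orders of the classical groups give $n'p^{-k(k-1)/2}=2/\lambda_p$ in all cases. Inserting~\eqref{eq:beta} into Lemma~\ref{lem:Siegel}(2) proves the formula.

The numbers $\lambda_p$ lie between two positive constants. So the primes dividing $2\Delta$ contribute $\Delta^{o(1)}$. For $m\ge3$, the remaining factors are $1+O(p^{-2})$. For $m=2$, they are the Euler factors of $L(1,\chi)$ for the field $\Q(\sqrt{-\Delta})$, and $L(1,\chi)=\Delta^{o(1)}$ by Siegel's theorem~\cite{Si2}. For $m=1$, the group $O(q_K)$ consists of square roots of $1$ in $\Z/\Delta$, so its order is $\Delta^{o(1)}$.
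\end{proof}

Let $T$ be an even lattice of signature $(2,18-n)$, and let $M\in\MM$. We put
$$
N_T(M):=\sum_{W\in\WW(T),\ M_W\cong M}\frac{|O(q_T)|}{|O(W)|},\qquad
a_T(M):=\frac1{|O(M)|}\sum_Hw(n-\rank M,\,q_H).
$$
Here $H$ runs through the isotropic subgroups of $D_M\oplus D_T$ that satisfy $(b)$, and $a_T(M)=0$ if $\rank M>n$. By Lemmas~\ref{lem:exist} and~\ref{lem:mass}, the number $a_T(M)$ is a finite sum of explicit terms. No enumeration of a genus is needed to compute it.

\begin{theorem}\label{thm:formula}
We have
\begin{equation}\label{eq:formula}
N_T(M)=\sum_{M'\in\MM}e(M,M')\,a_T(M').
\end{equation}
Consequently, $(\Sigma,\Z^m\oplus G,T)$ is the data of an elliptic $K3$ surface if and only if $(A1)$ holds and the right-hand side of~\eqref{eq:formula} is positive for some even overlattice $M$ of $L(\Sigma)$ satisfying $(a)$.
\end{theorem}
\begin{proof}
Let $c(M,W)$ be the number of flats of $W$ isomorphic to $M$. We first show that
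\begin{equation}\label{eq:a}
a_T(M)=\sum_{W\in\WW(T)}c(M,W)\frac{|O(q_T)|}{|O(W)|}.
\end{equation}
Consider the even unimodular lattices of signature $(2,18)$, equipped with an embedding of $M\oplus T$ that is primitive on each summand. We count their isomorphism classes in two ways, weighting each class by the inverse of its number of automorphisms.

By Lemma~\ref{lem:Nik}(2), such an object is given by $W\in\WW(T)$, an isomorphism $q_W\cong-q_T$, and a primitive embedding of $M$ in $W$. For fixed $W$, there are $|O(q_T)|\,|O(M)|\,c(M,W)$ choices. The isomorphism classes are the orbits of $O(W)$, and the automorphism groups are the stabilizers. So the weighted count is $|O(M)|$ times the right-hand side of~\eqref{eq:a}.

As in the proof of Proposition~\ref{prop:adm}, the same object is given by a subgroup $H$, the complement $K$ of $M\oplus T$, and an isomorphism $q_K\cong q_H$. So the weighted count is also $\sum_Hw(n-\rank M,q_H)$. This proves~\eqref{eq:a}.

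For a flat $F$ of $W$, the sum of $\mu(F,F')$ over the flats $F'\supset F$ is $1$ if $F=M_W$, and $0$ otherwise. The flats of $W$ contained in $F'$ are exactly the flats of $F'$. Summing over $F\cong M$, we see that $\sum_{M'}e(M,M')\,c(M',W)$ is $1$ if $M_W\cong M$, and $0$ otherwise. With~\eqref{eq:a}, this gives~\eqref{eq:formula}. The last assertion follows from Lemma~\ref{lem:frame}.
\end{proof}

\begin{theorem}\label{thm:count}
For every $\varepsilon>0$ there is a constant $d_0$ with the following property. Let $X$ be a projective $K3$ surface with $d:=|D_{T_X}|\ge d_0$, and let $(\Sigma,MW,T_X)$ be admissible with $\rank MW=m$. Then the number of elliptic fibrations with a section on $X$ that have these data, counted up to $\Aut(X)$, lies between $d^{(m-1)/2-\varepsilon}$ and $d^{(m-1)/2+\varepsilon}$.
\end{theorem}

We use the following lemma.

\begin{lemma}[Festi and Veniani~\cite{FV}]\label{lem:FV}
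Let $W\in\WW(T_X)$. The number of elliptic fibrations with a section on $X$ with frame $W$, up to $\Aut(X)$, is the number of double cosets in $\Gamma_1\backslash O(q_{T_X})/\Gamma_2$. Here $\Gamma_1$ is the image of the group of Hodge isometries of $T_X$, and $\Gamma_2$ is the image of $O(W)$. \qed
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Put $T:=T_X$. The group $O(W)$ and the group of Hodge isometries of $T$ are finite subgroups of $GL_{20}(\Z)$, so their orders are bounded. By Lemma~\ref{lem:FV}, the number in question lies between two constant multiples of $\sum_MN_T(M)$. Here $M$ runs through the members of $\MM$ that satisfy $(a)$.

Let $M'\in\MM$, and put $m':=n-\rank M'$. A subgroup $H$ satisfying $(b)$ is the graph of a homomorphism from a subgroup of $D_{M'}$ to $D_T$. Since $|D_{M'}|\le2^{18}$ and $\length(D_T)\le20$, the number of such $H$ is bounded. Moreover
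$$
2^{-18}d\le|H^\perp/H|\le2^{18}d.
$$
Suppose $d>2^{18}$. If $m'\le0$, then $a_T(M')=0$; in particular $m\ge1$. If $m'\ge1$, then Lemma~\ref{lem:mass} shows that $a_T(M')$ is either $0$ or $d^{(m'-1)/2+o(1)}$.

Now let $M$ satisfy $(a)$. If $a_T(M)=0$, then $N_T(M)=0$ by~\eqref{eq:a}. Otherwise, all terms of~\eqref{eq:formula} with $M'\ne M$ have $m'<m$, and hence
$$
N_T(M)=a_T(M)\bigl(1+O(d^{-1/2+o(1)})\bigr)=d^{(m-1)/2+o(1)}.
$$
By admissibility, the second case occurs for at least one $M$.
\end{proof}

\begin{corollary}
Let $X$ be an elliptic $K3$ surface with Picard number $\rho\ge3$ and $d=|D_{T_X}|$. Up to $\Aut(X)$, it has $d^{(\rho-3)/2+o(1)}$ elliptic fibrations with a section, as $d\to\infty$. The proportion of them that have a reducible fiber is at most $d^{-1/2+o(1)}$.
\end{corollary}
\begin{proof}
The triple $(0,\Z^{\rho-2},T_X)$ is admissible by Proposition~\ref{prop:adm}. The other admissible triples with $T=T_X$ are bounded in number and have $m\le\rho-3$. Apply Theorem~\ref{thm:count}.
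\end{proof}

\end{document}
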